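\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbt}{\mathbb T}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\dx}{\Delta x}
\newcommand{\dv}{\Delta v}
\newcommand{\dt}{\Delta t}

\title[A short convergence proof for a semi-Lagrangian scheme]{A short proof of convergence of a semi-Lagrangian scheme for the BGK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Russo, Santagati and Yun obtained a weighted $L^1$ error estimate for a first order semi-Lagrangian discretization of the BGK model. We give a short proof of it. The error analysis uses just one a priori fact about the numerical solution: its temperature is at least the square of the velocity mesh size. The statement in their 2010 preprint needs two corrections, to the exponent of the velocity tail and to the mesh condition, as we show by counterexamples. We prove the corrected statement for the same initial data and in the same norm, with no restriction on the time step and with one error term fewer.
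\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Because the collision integral of the Boltzmann equation is expensive to evaluate, rarefied gas flows are often computed from the relaxation model of Bhatnagar, Gross and Krook \cite{BGK} and Welander \cite{W}. In one dimension, with $\bbt=\bbr/\bbz$ and a fixed $\kappa>0$, it reads
\begin{equation}\label{bgk}
\partial_tf+v\,\partial_xf=\frac1\kappa\big(\M(f)-f\big),\qquad f(x,v,0)=f_0(x,v),\qquad (x,v)\in\bbt\times\bbr .
\end{equation}
The local Maxwellian and the macroscopic fields are
\begin{equation}\label{maxw}
\M(f)=\frac{\rho}{\sqrt{2\pi T}}\,e^{-\frac{(v-U)^2}{2T}},\qquad
\big(\rho,\ \rho U,\ \rho(U^2+T)\big)=\int_\bbr f\,(1,v,v^2)\,dv .
\end{equation}

Semi-Lagrangian schemes for \eqref{bgk} follow the characteristics backwards and treat the relaxation implicitly; see \cite{FR} and the references in \cite{RSY}. For the first order scheme on the velocity interval $[-R,R]$, and data decaying like $|v|^{-q}$, Theorem 4.1 of Russo, Santagati and Yun \cite{RSY} asserts that
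\begin{equation}\label{old}
\|f(T_f)-f^{N_t}_R\|_{L^1_2}\le C\Big(\dx+\dv+\frac{\dx+\dv}{\dt}+\dt+\frac1{(1+R)^{q+1}}\Big)
\end{equation}
if $\dt<\max\{1/2,\kappa\}$ and, for all $x$,
\begin{equation}\label{oldmesh}
\dx+\dv<\frac{\int_{|v|<R}f_0(x-vT_f,v)\,dv}{2\overline N_q(f_0)(2+T_f)} .
\end{equation}
The notation is explained in Section \ref{s:scheme}. Throughout, we refer to the 2010 preprint of \cite{RSY}, not to the journal version.

The argument of \cite{RSY} starts from discrete versions of four moment inequalities of Perthame and Pulvirenti \cite{PP}. These propagate weighted supremum bounds for the numerical solution and its difference quotients, and lead to bounds on all its macroscopic fields. Only then is the Lipschitz continuity of the Maxwellian available. Russo and Yun \cite{RY} simplified the proof by comparing the two solutions at the nodes. Theirs is the simplest earlier proof we know, and it has been extended to polyatomic gases \cite{BCRY} and to an Eulerian scheme for the Vlasov--Poisson--BGK model \cite{CPY}. These three works measure the error in a weighted supremum norm and still rest on a weighted stability estimate for the discrete Maxwellian. They also assume a pointwise bound $f_0\ge ce^{-C|v|^a}$, which \cite{RSY} does not.

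Our observation is that the weighted stability theory can be omitted. The Maxwellian needs to be Lipschitz only \emph{relative to the exact solution}. Near the exact moments it is a smooth function of the moments. Far from them it is enough that its norm grows at most linearly in the moments, and on the grid this holds as soon as $T\ge\dv^2$. That single inequality follows by counting nodes. We need no weighted moment inequalities, no difference quotients of the numerical solution, no bounds on its bulk velocity and no upper bounds on its density or temperature.

Several ingredients are borrowed. The inequality $\rho\le C\|f\|_\infty\sqrt T$ behind Lemma \ref{l:temp} is from \cite{PP}. Its discrete use, together with a lower bound by free transport, appears in \cite{RSY,RY}, and the comparison at the nodes is that of \cite{RY}. Lemma \ref{l:dens} uses the random walk interpretation of upwind schemes, for which see Delarue and Lagouti\`ere \cite{DL}. Separating states near a smooth solution from those far from it is familiar from the relative entropy method \cite{Daf}.

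Read literally, the assertion \eqref{old}--\eqref{oldmesh} is false. The exponent $q+1$ must be $q-3$, which is also the tail exponent in \cite{CPY}. The mesh condition must depend on $\kappa$ and must take account of the times before $T_f$. We therefore prove a corrected statement, and give a counterexample for each of these points.

Sections \ref{s:scheme} and \ref{s:exist} fix the scheme and the class of solutions, and Section \ref{s:main} states the theorem. The proof consists of three lemmas in Section \ref{s:basic}, a Taylor expansion in Section \ref{s:cons} and a Gronwall argument in Section \ref{s:proof}. The counterexamples, which the proof does not use, are in Section \ref{s:ex}.

\section{\bf Description of the scheme}\label{s:scheme}

Let $\Omega\subset\bbr^3$ be the open set of vectors $m=(\rho,\rho U,\rho(U^2+T))$ with $\rho>0$ and $T>0$. On $\Omega$ the fields $\rho,U,T$ are smooth functions of $m$. We write $\M[m](v)$ for the corresponding Gaussian in \eqref{maxw}.

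The nodes are $t^n=n\dt$, $x_i=i\dx$ and $v_j=j\dv$, where $0\le n\le N_t$, $i\in\bbz/N_x\bbz$, $|j|\le N_v$, and
\[
N_t\dt=T_f,\qquad N_x\dx=1,\qquad N_v\dv=R .
\]
Write $v_j\dt=(k_j+\theta_j)\dx$ with $k_j\in\bbz$ and $0\le\theta_j<1$. For a grid function $g$, linear interpolation at the foot $x_i-v_j\dt$ of the characteristic, and the discrete moments, are given by
\[
(Sg)_{i,j}=(1-\theta_j)\,g_{i-k_j,j}+\theta_j\,g_{i-k_j-1,j},\qquad
\langle g\rangle_i=\sum_jg_{i,j}\,(1,v_j,v_j^2)\,\dv .
\]
With $\alpha=\kappa/(\kappa+\dt)$ and $\beta=1-\alpha$, the scheme of \cite{RSY} is
\begin{equation}\label{scheme}
f^{n+1}_{i,j}=\alpha\,(Sf^n)_{i,j}+\beta\,\M\big[\langle Sf^n\rangle_i\big](v_j),\qquad f^0_{i,j}=f_0(x_i,v_j).
\end{equation}
It is well defined as long as $\langle Sf^n\rangle_i\in\Omega$. Note that $\beta\le\dt/\kappa$ and $\alpha^n\ge e^{-T_f/\kappa}$ for $n\le N_t$.

\subsection{\bf Extension to phase space}
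Let $I_j=[v_j-\dv/2,\,v_j+\dv/2)$. For $v\in I_j\cap[-R,R]$, let $Eg(\cdot,v)$ be the piecewise linear interpolant of the values $g_{i,j}$, and put $Eg=0$ for $|v|>R$. The approximate solution in \eqref{old} is $f^n_R=Ef^n$.

\subsection{\bf Notation}
Put $w(v)=(1+|v|)^{-q}$ and $w_j=w(v_j)$. For functions $h(x,v)$ and grid functions $g$ we use the norms
\begin{gather*}
\overline N_q(h)=\sup\frac{|h|}{w}+\sup\frac{|\partial_xh|}{w}+\sup\frac{|\partial_vh|}{w},\\
\|h\|_{L^1_2}=\iint|h|\,(1+|v|)^2\,dx\,dv,\qquad
\|g\|=\sum_{i,j}|g_{i,j}|\,(1+|v_j|)^2\,\dx\,\dv .
\end{gather*}
The constants $C$ may depend on $f_0,q,T_f,\kappa$, but never on $\dx,\dv,\dt,R$.

Our hypotheses will imply $\dv\le1$. Then $\sum_j(1+|v_j|)^{-p}\dv\le3$ for $p\ge2$, and the definitions give
\begin{equation}\label{ops}
\|Sg\|\le\|g\|,\qquad \sum_i|\langle g\rangle_i|\,\dx\le\|g\|,\qquad \|Eg\|_{L^1_2}\le4\|g\| .
\end{equation}
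For $\psi\in C^1(\bbr)$ we have $|\psi-\psi(v_j)|\le\int_{I_j}|\psi'|$ on $I_j$, and therefore
\begin{equation}\label{quad}
\Big|\sum_j\psi(v_j)\,\dv-\int_{|v|\le R+\dv/2}\psi\,dv\Big|\le\dv\int_\bbr|\psi'|\,dv .
\end{equation}

\section{\bf Smooth solutions}\label{s:exist}

We work with the same solutions as \cite{RSY}, where the following result is recorded as Theorem 3.1.

\begin{theorem}[\cite{PP,Iss}]\label{t:exist}
Let $q>5$. Suppose that $f_0\ge0$, $\overline N_q(f_0)<\infty$, and $\int_\bbr f_0(x-vt,v)\,dv\ge C_1>0$ for all $x$ and all $t\ge0$. Then \eqref{bgk} has a unique solution on an interval $[0,T_f]$ on which $\overline N_q(f(t))$, $\rho$, $|U|$, $T$, $1/\rho$ and $1/T$ are uniformly bounded.
\end{theorem}

Only these bounds are used below, so $T_f$ may be any time up to which they hold. By a smooth solution we mean such a solution of class $C^1$.

Its moments $m(x,t)=\int f\,(1,v,v^2)\,dv$ lie in a compact set $K\subset\Omega$. Fix $\delta>0$ such that the closed $\delta$-neighbourhood $K_\delta$ of $K$ lies in $\Omega$. The derivatives of $\M[m]$ in $m$ are polynomials in $v$ times a Gaussian, so compactness gives
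\begin{equation}\label{gauss}
\M[m](v)+|\nabla_m\M[m](v)|\le C(1+|v|)^{-q-1}\qquad(m\in K_\delta).
\end{equation}
Equation \eqref{bgk} then gives $|\partial_tf|\le C(1+|v|)^{1-q}$. As $q>5$, we may differentiate under the integral, so $m$ is $C^1$ and
\begin{equation}\label{mlip}
|\partial_tm|+|\partial_xm|\le C .
\end{equation}

\section{\bf Main result}\label{s:main}

\begin{theorem}\label{t:main}
Let $f$ be a smooth solution as in Theorem \ref{t:exist}. Put
\[
\Lambda=\overline N_q(f_0),\qquad \mu_R=\inf_{x\in\bbt,\ 0\le t\le T_f}\ \int_{|v|\le R}f_0(x-vt,v)\,dv ,
\]
and suppose that
\begin{equation}\label{mesh}
\sqrt{\dx}+\dv\le\frac{\mu_R}{4(1+T_f)\Lambda},\qquad \dv\le e^{-4T_f/\kappa}\,\frac{\mu_R}{16\Lambda}.
\end{equation}
Then, for every time step $\dt=T_f/N_t$, the scheme \eqref{scheme} is well defined and
\begin{equation}\label{new}
\|f(T_f)-f^{N_t}_R\|_{L^1_2}\le C\Big(\dx+\dv+\frac{\dx}{\dt}+\dt+\frac1{(1+R)^{q-3}}\Big).
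\end{equation}
\end{theorem}

\begin{remark}
1. We have $C_1-\Lambda(1+R)^{1-q}\le\mu_R\le\Lambda/2$. The upper bound shows that \eqref{mesh} implies $\dx,\dv\le1$. The lower bound gives $R_0,h_0>0$, depending only on $f_0,q,T_f,\kappa$, such that \eqref{mesh} holds whenever $R\ge R_0$ and $\dx+\dv\le h_0$. Thus, for $R\ge R_0$, condition \eqref{oldmesh} with a smaller constant is sufficient. No relation between $\dx$, $\dv$ and $\dt$ is required.

\noindent 2. Compared with \eqref{old}, the restriction on $\dt$ and the term $\dv/\dt$ have disappeared. Section \ref{s:ex} shows that the exponent $q-3$, the use of intermediate times and a dependence on $\kappa$ are all forced. We do not claim that the constants or the square root in \eqref{mesh} are optimal; for $R\ge R_0$ they affect only the value of $h_0$.

\noindent 3. The tail term $(1+R)^{-q-1}$ of \eqref{old} is recovered if the hypotheses hold with $q+4$ in place of $q$.

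\noindent 4. The proof also covers $R=\infty$. All sums converge, since by induction each $f^n$ is $O(w_j)$, and the last term of \eqref{new} is absent. This is the form in which \cite{RY} quotes the estimate of \cite{RSY}.
\end{remark}

\section{\bf Basic estimates}\label{s:basic}

From here to the end of Section \ref{s:proof} we assume the hypotheses of Theorem \ref{t:main}. The first lemma says that discrete free transport creates no vacuum.

\begin{lemma}\label{l:dens}
For all $i$ and $0\le n\le N_t$, we have $\sum_j(S^nf^0)_{i,j}\,\dv\ge\mu_R/2$.
\end{lemma}

\begin{proof}
With the binomial weights $p_\ell=\binom n\ell\theta_j^\ell(1-\theta_j)^{n-\ell}$,
\[
(S^nf^0)_{i,j}=\sum_{\ell=0}^np_\ell\,f_0\big(x_i-v_jt^n-(\ell-n\theta_j)\dx,\ v_j\big).
\]
These weights have mean $n\theta_j$ and variance $n\theta_j(1-\theta_j)$. Also $\theta_j(1-\theta_j)\le|k_j+\theta_j|=|v_j|\dt/\dx$. By the Cauchy--Schwarz inequality,
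\[
\sum_\ell p_\ell\,|\ell-n\theta_j|\,\dx\le\sqrt{T_f|v_j|\dx}.
\]
Setting $\psi(v)=f_0(x_i-vt^n,v)$, we get
\[
(S^nf^0)_{i,j}\ge\psi(v_j)-\Lambda w_j\sqrt{T_f|v_j|\dx}.
\]
Sum over $j$ and apply \eqref{quad}, noting that $\psi\ge0$ and $\int|\psi'|\le(1+T_f)\Lambda$:
\[
\sum_j(S^nf^0)_{i,j}\,\dv\ge\mu_R-(1+T_f)\Lambda\dv-3\Lambda\sqrt{T_f\dx}.
\]
Since $3\sqrt{T_f}\le2(1+T_f)$, the first condition in \eqref{mesh} finishes the proof.
\end{proof}

Next we show that the numerical Maxwellians are never narrower than a velocity cell.

\begin{lemma}\label{l:temp}
The scheme is well defined, and $T(\langle Sf^n\rangle_i)\ge\dv^2$ for all $i$ and $n<N_t$.
\end{lemma}

\begin{proof}
Put $G_n=\Lambda e^{3t^n/\kappa}$. We prove along the way that, at every node,
\begin{equation}\label{ind}
\alpha^nS^nf^0\le f^n\le G_n .
\end{equation}
This holds for $n=0$. Assume it for some $n<N_t$, fix $i$, and let $\rho,U,T$ be the discrete fields of $(Sf^n)_{i,\cdot}$. Since $S$ takes convex combinations, $0\le\alpha^nS^{n+1}f^0\le Sf^n\le G_n$. By Lemma \ref{l:dens} and the second condition in \eqref{mesh},
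\[
r:=\frac{\rho}{8G_n}\ge\frac{e^{-T_f/\kappa}\mu_R}{16\Lambda e^{3T_f/\kappa}}\ge\dv .
\]
At most $3r/\dv+1$ nodes satisfy $|v_j-U|\le3r/2$. They carry mass at most $G_n(3r+\dv)\le4G_nr=\rho/2$. The other nodes carry at least $\rho/2$, so
\[
T\ge\tfrac12(3r/2)^2\ge r^2\ge\dv^2 .
\]
The Maxwellian in \eqref{scheme} is therefore defined, and lies between $0$ and $\rho/(\sqrt{2\pi}\,r)\le4G_n$. Hence
\[
\alpha^{n+1}S^{n+1}f^0\le f^{n+1}\le(1+3\beta)G_n\le G_{n+1},
\]
which is \eqref{ind} for $n+1$.
\end{proof}

The third lemma replaces the weighted stability theory. Only one of its two states is confined to a compact set.

\begin{lemma}\label{l:lip}
If $m\in K$, $m'\in\Omega$ and $T(m')\ge\dv^2$, then
\[
\sum_j\big|\M[m'](v_j)-\M[m](v_j)\big|\,(1+|v_j|)^2\,\dv\le C\,|m'-m| .
\]
\end{lemma}

\begin{proof}
If $|m'-m|\le\delta$, the segment from $m$ to $m'$ lies in $K_\delta$, and the claim follows from \eqref{gauss}.

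Suppose that $|m'-m|>\delta$. Let $\rho,U,T$ be the fields of $m'$, and put $z_j=(v_j-U)/\sqrt T$ and $\chi(z)=(1+z^2)e^{-z^2/2}$. By \eqref{quad} and $\dv\le\sqrt T$,
\[
\sum_j\chi(z_j)\,\dv\le\sqrt T\int\chi+\dv\int|\chi'|\le C\sqrt T .
\]
Since $(1+|v_j|)^2\le3(1+U^2+T)(1+z_j^2)$, it follows that
\[
\sum_j\M[m'](v_j)\,(1+|v_j|)^2\,\dv\le C\rho\,(1+U^2+T)\le C|m'| .
\]
The same sum for $m$ is bounded, by \eqref{gauss}. As $K$ is bounded, the left side in the lemma is at most
\[
C(1+|m'|)\le C(1+|m'-m|)\le C(1+1/\delta)\,|m'-m|.\qedhere
\]
\end{proof}

\section{\bf Consistent form}\label{s:cons}

Put $F^n_{i,j}=f(x_i,v_j,t^n)$ and $m^n_i=m(x_i,t^n)\in K$. Let $\varepsilon$ denote the sum in parentheses in \eqref{new}.

\begin{lemma}\label{l:cons}
For $n<N_t$, we have
\begin{equation}\label{cons}
F^{n+1}_{i,j}=\alpha\,(SF^n)_{i,j}+\beta\,\M[m^{n+1}_i](v_j)+\mathcal R^n_{i,j},\qquad \|\mathcal R^n\|\le C\dt\,\varepsilon ,
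\end{equation}
and
\begin{equation}\label{mom}
\big|\langle SF^n\rangle_i-m^{n+1}_i\big|\le C\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Fix $i,j$. For $t^n\le s\le t^{n+1}$ put $x(s)=x_i-(t^{n+1}-s)v_j$ and $\phi(s)=f(x(s),v_j,s)$. Then
\[
\kappa\phi'(s)=\M[m(x(s),s)](v_j)-\phi(s).
\]
By \eqref{gauss} and \eqref{mlip}, the Maxwellian term and its derivative $\nabla_m\M\cdot(\partial_tm+v_j\partial_xm)$ are $O(w_j)$. Hence $|\phi'|+|\phi''|\le Cw_j$. Taylor's formula at $t^{n+1}$ gives
\[
\phi(t^n)=F^{n+1}_{i,j}-\frac{\dt}{\kappa}\Big(\M[m^{n+1}_i](v_j)-F^{n+1}_{i,j}\Big)+O(\dt^2w_j).
\]
Moreover, $(SF^n)_{i,j}$ is an average of values of $f(\cdot,v_j,t^n)$ at points within $\dx$ of $x(t^n)$, so
\begin{equation}\label{interp}
(SF^n)_{i,j}=\phi(t^n)+O(\dx\,w_j).
\end{equation}
Combining these two identities and multiplying by $\alpha$, we find $|\mathcal R^n_{i,j}|\le C(\dt^2+\dx)w_j$. This proves \eqref{cons}.

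From \eqref{interp} and $|\phi'|\le Cw_j$ we also get $|(SF^n-F^{n+1})_{i,j}|\le C(\dt+\dx)w_j$. Therefore $|\langle SF^n\rangle_i-\langle F^{n+1}\rangle_i|\le C\varepsilon$. Finally, \eqref{quad} applied to $\psi(v)=v^kf(x_i,v,t^{n+1})$ for $k=0,1,2$ gives
\[
\big|\langle F^{n+1}\rangle_i-m^{n+1}_i\big|\le C\dv+C\int_{|v|>R}(1+|v|)^{2-q}\,dv\le C\varepsilon ,
\]
and \eqref{mom} follows.
\end{proof}

\section{\bf Proof of the main result}\label{s:proof}

Let $e^n=f^n-F^n$, so that $e^0=0$. Subtracting \eqref{cons} from \eqref{scheme} gives
\[
e^{n+1}_{i,j}=\alpha\,(Se^n)_{i,j}+\beta\Big(\M[\langle Sf^n\rangle_i]-\M[m^{n+1}_i]\Big)(v_j)-\mathcal R^n_{i,j}.
\]
By Lemma \ref{l:temp}, we may apply Lemma \ref{l:lip} with $m'=\langle Sf^n\rangle_i$ and $m=m^{n+1}_i$. By \eqref{mom}, $|m'-m|\le|\langle Se^n\rangle_i|+C\varepsilon$. Using \eqref{ops} and $\beta\le\dt/\kappa$, we obtain
\[
\|e^{n+1}\|\le\|e^n\|+C\beta\big(\|e^n\|+\varepsilon\big)+C\dt\,\varepsilon\le(1+C\dt)\|e^n\|+C\dt\,\varepsilon .
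\]
Iteration gives $\|e^{N_t}\|\le CT_fe^{CT_f}\varepsilon$.

It remains to pass from the nodes to phase space. For $|v|\le R$, the value $EF^{N_t}(x,v)$ is an average of values of $f(T_f)$ at nodes within $\dx$ of $x$ and within $\dv$ of $v$. It therefore differs from $f(x,v,T_f)$ by at most $C(\dx+\dv)w(v)$. For $|v|>R$ it vanishes, while $f\le Cw$. Hence, by \eqref{ops},
\begin{align*}
\|f(T_f)-Ef^{N_t}\|_{L^1_2}&\le\|f(T_f)-EF^{N_t}\|_{L^1_2}+4\|e^{N_t}\|\\
&\le C\big(\dx+\dv+(1+R)^{3-q}\big)+C\varepsilon\le C\varepsilon .
\end{align*}
This is \eqref{new}. \qed

\section{\bf Why the statement has to be corrected}\label{s:ex}

In each example below, $f_0$ satisfies the hypotheses of Theorem \ref{t:exist}, the mesh satisfies \eqref{oldmesh}, and $\dt<1/2$.

\subsection{\bf The tail exponent}
Take $f_0=(1+v^2)^{-q/2}$. The solution is
\[
f=e^{-t/\kappa}f_0+(1-e^{-t/\kappa})\M(f_0).
\]
Since $f^{N_t}_R$ vanishes for $|v|>R$, the error is at least $c(1+R)^{3-q}$ on every mesh, with $c>0$ independent of $R$. Fix an integer $R$, take $\dx=\dv=N_t^{-2}$, and let $N_t\to\infty$. Then \eqref{old} would give $c(1+R)^{3-q}\le C(1+R)^{-q-1}$, which fails for large $R$. The exponent in \eqref{new} is thus sharp.

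\subsection{\bf Intermediate times}
Take $R=T_f=1$ and $f_0=(a(x)+b(v))e^{-v^2}$. Here $a,b\ge0$ are smooth, $a$ is periodic with zero set $[-1/2,0]+\bbz$, and $b$ has zero set $[-1,1]$ and is constant for large $|v|$. We may take $C_1=\int be^{-v^2}dv$. The integral in \eqref{oldmesh} is at least $2e^{-1}\int_0^1a>0$, so \eqref{oldmesh} holds on all fine meshes.

Choose $\dt\le1/4$ and $\dx=\dv\,\dt$. Then $(Sf^0)_{i,j}=a(x_{i-j})e^{-v_j^2}$. For $i=1-N_v$ this is nonzero only at $j=-N_v$. The density at this node is positive and the temperature is zero, so the first step of the scheme is undefined.

\subsection{\bf Dependence on $\kappa$}
Sampled Maxwellians are known not to conserve the discrete moments; see \cite{BCRY2}. We show that this defect can make the scheme blow up.

Take the stationary solution $f=(2\pi)^{-1/2}e^{-v^2/2}$. Fix $T_f,R,\dx,\dv$ satisfying \eqref{oldmesh}, a condition in which $\kappa$ does not appear. The numerical solution is positive, independent of $i$ and even in $j$. Let $\rho_n$ and $T_n\in(0,R^2]$ be its density and temperature, and put
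\[
\gamma_j(T)=\frac{\dv}{\sqrt{2\pi T}}\,e^{-v_j^2/2T},\qquad A(T)=\sum_{|j|\le N_v}\gamma_j,\qquad B(T)=\sum_{|j|\le N_v}\gamma_j\frac{v_j^2}{T}.
\]
The scheme gives
\[
\rho_{n+1}=\big(\alpha+\beta A(T_n)\big)\rho_n,\qquad T_{n+1}=\frac{\alpha+\beta B(T_n)}{\alpha+\beta A(T_n)}\,T_n .
\]

By Poisson summation, $\sum_{j\in\bbz}\gamma_j=\sum_{k\in\bbz}e^{-2\pi^2k^2T/\dv^2}$, which has negative derivative in $T$. Since $2T\gamma_j'=\gamma_j(v_j^2/T-1)$, the mean of $v_j^2/T$ under the weights $(\gamma_j)_{j\in\bbz}$ is less than $1$. Discarding the nodes with $|j|>N_v$ lowers this mean, so $B<A$. Also $B/A\to0$ as $T\to0$. Hence $B\le(1-c)A$ on $(0,R^2]$, for some $c\in(0,1)$ depending only on $\dv$ and $R$.

Put $u_n=\sqrt{2\pi T_n}/\dv$. Then $A(T_n)\ge\gamma_0(T_n)=1/u_n$, and so
\[
u_{n+1}\le u_n\Big(1-\frac{c\beta}{u_n+\beta}\Big)^{1/2}\le u_n-\frac c4\min\{u_n,\beta\}.
\]
Fix $\kappa<cT_f/(8u_0)$ and let $N_t\to\infty$ through even values. Since $N_t\beta\to T_f/\kappa$, we eventually have $u_{N_t/2}\le\beta$. From that step on, $u_{n+1}\le(1-c/4)u_n$. Consequently
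\[
\|f^{N_t}_R\|_{L^1_2}\ge f^{N_t}_{i,0}\,\dv\ge\frac{\beta\rho_{N_t-1}}{u_{N_t-1}}\ge e^{-T_f/\kappa}\rho_0\,(1-c/4)^{1-N_t/2}.
\]
The error grows exponentially in $N_t$, whereas the right side of \eqref{old} grows linearly, whatever the tail exponent and even if $C$ depends on $\kappa$. Hence no smallness condition on $\dx$ and $\dv$ that is independent of $\kappa$ can suffice.

\end{document}
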